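\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Fb}{\bar F}
\newcommand{\Wb}{\bar W}
\newcommand{\Tb}{\bar T}

\title{\small\bf TAIL-OPTIMAL SCHEDULING WITHOUT PREEMPTION\\
IN THE M/G/$k$ QUEUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the M/G/$k$ queue with known service times whose tail is regularly
varying of index $-\alpha$, and ask what is lost when jobs cannot be preempted.
Let $s$ be the number of servers that must be blocked to overload the others.
For all loads below $k-1$, we show that the answer changes at
$\alpha_s=1/(2\cos\frac{\pi}{2s+1}-1)$, which is the golden ratio when $s=2$.
If $\alpha>\alpha_s$, a variant of Shortest Job First has a response time tail
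asymptotic to the service time tail, so no preemptive policy does better. If
$\alpha<\alpha_s$, the best tail index is the Perron root of an explicit matrix.
In that case no non-preemptive policy is tail optimal, even up to a constant and
even among non-preemptive policies. At non-integer loads, we also characterize
the attainable response time tails up to constant factors.
\end{abstract}

\section{Introduction}

The Shortest Remaining Processing Time (SRPT) policy minimizes the queue length
of a single-server queue \cite{Schrage}. When service times are regularly
varying, it also gives the best possible response time tail \cite{NWZ,WZ}. To do
so it must interrupt jobs, and in many systems this is costly or impossible. It
is therefore natural to ask when a non-preemptive policy can take its place.

Gromoll and Keutel \cite{GK} studied this question for Shortest Job First (SJF),
under which a free server starts the smallest waiting job and runs it to
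completion. They proved that SJF and SRPT have the same fluid limit, and deduced
that the longest response times agree on fluid scale. Fluid scaling does not see
the rare events that determine a heavy tail, however. Anantharam \cite{Ana}
showed that with one server and regularly varying service times, every
non-preemptive policy loses a full power in the response time tail; see also
\cite{BZ}.

With several servers, tail-optimal policies were found only recently. Following
\cite{WZ}, call a policy \emph{strongly tail optimal} if its response time tail
is asymptotically no larger than that of any other policy, and \emph{weakly tail
optimal} if this holds up to a constant factor. Li, Harchol-Balter, and
Scheller-Wolf \cite{SPLIT,Dyna} constructed strongly tail optimal policies for
the M/G/$k$ queue at every load. They also showed that SRPT is weakly, but not
strongly, tail optimal. Their policies are preemptive, and they motivate this by
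the single-server obstruction.

On the non-preemptive side, the tail results known to us concern
First-Come-First-Served (FCFS). There the tail is governed by the number of long
jobs needed to overload the remaining servers; see Whitt \cite{Whitt},
Scheller-Wolf and Vesilo \cite{SV}, and Foss and Korshunov \cite{FK}. Integer
loads are known to be delicate \cite{BM}.

In this paper we optimize over all non-preemptive policies, including those that
keep a server idle while jobs wait. Such policies can do substantially better
than FCFS or SJF. We determine when they match the best preemptive policy, and
what they can achieve when they do not.

\subsection{Main results}

Jobs arrive at rate $\lambda$ to $k$ servers of unit speed. A service time $S$
has tail $\Fb(t)=\Pb(S>t)$, regularly varying of index $-\alpha$ with
$\alpha>1$. Assume $\rho=\lambda\E S<k$, and put
\[
 s=k-\lceil\rho\rceil+1,\qquad H(t)=t\Fb(t).
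\]
Thus $s$ is the least number of servers whose removal leaves fewer than $\rho$.
Up to a constant, $H(t)$ is the load due to jobs larger than $t$.

Write $\Tb(t)$ for the long-run fraction of jobs with response time greater than
$t$; precise definitions are in Section \ref{sec:model}. Every policy,
preemptive or not, has $\Tb\ge\Fb$. For $s\ge2$ define
\[
 \alpha_s=\frac1{2\cos\frac{\pi}{2s+1}-1}.
\]
Let $\gamma_s$ be the Perron root of the $s\times s$ matrix $A_s$ given by
\[
 (A_s\omega)_j=(\alpha-1)(\omega_1+\dots+\omega_j)+\alpha\,\omega_{j+1},
 \qquad \omega_{s+1}=0 .
\]
For example, $\alpha_2=(1+\sqrt5)/2$ and
$\gamma_2=\alpha-1+\sqrt{\alpha(\alpha-1)}$.

\begin{theorem}\label{main}
Suppose that $\rho<k-1$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha_s$, some non-preemptive policy has
$\Tb(t)\sim\Fb(t)$ as $t\to\infty$. If $\rho$ is not an integer, this policy can
be chosen to depend only on $k$ and $\lceil\rho\rceil$.
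\item[(ii)] If $\alpha<\alpha_s$, then $s(\alpha-1)<\gamma_s<\alpha$. Some
non-preemptive policy has $\Tb(t)\le t^{-\gamma_s+o(1)}$, and none has
$\Tb(t)=O(t^{-\gamma})$ with $\gamma>\gamma_s$.
\item[(iii)] If $\alpha<\alpha_s$, then for every non-preemptive policy there is
another one, with tail $\Tb'$, such that
$\limsup_{t\to\infty}\Tb(t)/\Tb'(t)=\infty$.
\end{enumerate}
\end{theorem}

Part (iii) arises because a small tail at one time scale must be paid for at
another. The next result describes this trade-off completely. Call
$G:[1,\infty)\to(0,\infty)$ a \emph{target} if it is nonincreasing, tends to
zero, and satisfies $G(2t)\ge cG(t)$ and $G(t)\ge c\Fb(t)$ for some $c>0$.

\begin{theorem}\label{region}
Let $\rho<k$ be a non-integer and let $G$ be a target. Some non-preemptive policy
has $\Tb=O(G)$ if and only if
\begin{equation}\label{chain}
 \inf_{t_1\ge\dots\ge t_s\ge1}\ \max_{1\le j\le s}\
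 \frac{G(t_j)}{H(t_1)\cdots H(t_j)\,\Fb(t_{j+1})}>0,
\end{equation}
where $\Fb(t_{s+1})$ is read as $1$. The condition is also necessary at integer
loads.
\end{theorem}

All the upper bounds are attained by one family of policies, which we call
\emph{guarded SJF}. A few servers are set aside as guards. An arriving job joins
the first guard whose workload is small relative to the size of the job. If there
is no such guard, it goes to the remaining servers, which use SJF. When $s=2$,
the policy in Theorem \ref{main}(i) has one guard, and a job of size $x$ joins it
if its workload is less than $x^{(1+\sqrt5)/2}$.

\subsection{Implications for comparing performance}

At non-integer loads, Lemma \ref{nonidling} below shows that every non-idling
non-preemptive policy has $\Tb\ge cH^s$. This is the order of the FCFS waiting
time tail \cite{FK}. So FCFS is already strongly tail optimal when
$\alpha>s/(s-1)$. Below that value, SJF, FCFS and all other non-idling
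non-preemptive policies have polynomially heavier tails than SRPT. Guards move
the boundary to $\alpha_s$:
\[
\begin{array}{c|ccccc}
 s & 2&3&4&5& s\to\infty\\ \hline
 s/(s-1) & 2&1.5&1.333&1.25& 1+(1+o(1))/s\\
 \alpha_s &1.618&1.247&1.137&1.088& 1+(\pi^2+o(1))/(4s^2)
\end{array}
\]
As $\alpha\downarrow1$, the spare capacity needed to dispense with preemption
therefore grows like $(\alpha-1)^{-1/2}$ instead of $(\alpha-1)^{-1}$. If
$\rho>k-1$, then $s=1$. In that case the best order is $H$, as with one server,
and plain SJF attains it.

Here is an informal explanation of the golden ratio. Let $s=2$, and suppose that
a job of size $y$ is in service. About $y\Fb(x)$ jobs of size $x$ arrive in the
meantime. If they are held back, each waits a time of order $y$. This is
compatible with $\Tb=O(\Fb)$ only when $x\gtrsim y^{1/\alpha}$. If they are
started, each overloads the system and delays about $x$ jobs by about $x$. This
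is compatible only when $x\lesssim y^{\alpha-1}$. Every size can be handled in
one of the two ways precisely when $1/\alpha\le\alpha-1$.

Several ingredients have precedents. Separating jobs by size goes back to
\cite{HCM}, a server is reserved for large jobs in \cite{SPLIT}, and dispatching
rules that use both sizes and workloads appear in \cite{HR,XGS}. Nested
constructions that force a scheduler either to delay a job or to block a machine
are used in worst-case analysis \cite{EvS}. Our estimate for the SJF servers
looks back to the last time at which no small job was waiting, as in \cite{GSH}.

We do not decide strong tail optimality at $\alpha=\alpha_s$, or at the single
load $\rho=k-1$ when $\alpha\ge\alpha_2$.

\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for minimum and maximum. Inequalities between
vectors are componentwise. The letters $c$ and $C$ denote positive constants that
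may change from line to line. They may depend on the model and on fixed
parameters, but not on time or size variables. We write $f\asymp g$ if
$cg\le f\le Cg$.

By the theorems of Potter and Karamata \cite{BGT}, we have
$\Fb(t)=t^{-\alpha+o(1)}$ and, for fixed $\theta>0$ and all $t\ge1$,
\begin{equation}\label{rv}
 \Fb(\theta t)\asymp\Fb(t),\qquad
 \E[S;S>t]\asymp\sum_{i\ge0}H(2^it)\asymp H(t).
\end{equation}
Put $\kappa(z)=\lambda\E[S^2;S\le z]$ and fix $\alpha'\in(1,\alpha\wedge2)$. Then
\begin{equation}\label{kappa}
 \kappa(z)\le Cz^{2-\alpha'}\quad(z>0),\qquad
 \kappa(z)\le CzH(z)\quad(z\ge1,\ \text{if }\alpha<2).
\end{equation}

\section{The model: non-preemptive policies and guarded SJF}\label{sec:model}

{\bf Stochastic primitives.} The system is empty at time zero. Jobs arrive at the
points $a_1<a_2<\cdots$ of a Poisson process of rate $\lambda$. Their sizes
$S_1,S_2,\dots$ are independent copies of $S>0$, independent of the arrival
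times, and are revealed on arrival.

{\bf Policies.} From now on, all policies are non-preemptive. A policy gives job
$i$ a waiting time $w_i\in[0,\infty]$ and serves it during
$[a_i+w_i,a_i+w_i+S_i)$. At most $k$ jobs may be in service at once. Decisions
made by time $u$ may depend only on the arrivals and sizes observed by then, and
on an independent random element. A policy is \emph{non-idling} if all servers
are busy whenever a job waits.

{\bf Tails.} Define
\[
 \Wb(t)=\limsup_{U\to\infty}\frac1{\lambda U}\,
 \E\,\#\{i:a_i\le U,\ w_i>t\},
\]
and define $\Tb(t)$ in the same way with $w_i+S_i$ in place of $w_i$. The lower
bounds thus require no stationarity. For the policies that we construct, $\Wb$
and $\Tb$ are the usual steady-state tails; see the end of Section
\ref{sec:path}. For $\epsilon\in(0,1)$,
\begin{equation}\label{TW}
 \Fb(t)\vee\Wb(t)\le\Tb(t)\le\Fb((1-\epsilon)t)+\Wb(\epsilon t).
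\end{equation}

{\bf Guarded SJF.} Fix $x_0\ge1$ with $\lambda\E[S;S>x_0]\le1/2$. Designate $g$
servers as \emph{guards}, numbered $1,\dots,g$. The other $n=k-g$ servers form
the \emph{pool}. Each guard serves its own queue in order of arrival, and
$Y_j(u)$ denotes the workload of guard $j$ at time $u$.

Guard $j$ has a nondecreasing \emph{tolerance} $D_j:(0,\infty)\to[0,\infty]$ with
$D_j(x_0)<\infty$. A job of size $x$ arriving at time $u$ joins the first guard
$j$ for which $Y_j(u-)<D_j(x)$. If there is none, it joins the pool. The pool has
a common queue, and a free pool server immediately starts the smallest job in it.

Put
\[
 b_j(t)=\sup_{u\ge0}\Pb(Y_j(u)\ge t),\qquad q_j(x)=b_j(D_j(x)),\qquad q_0\equiv1.
\]
The function $q_j$ is nonincreasing, and it bounds the probability that a job of
size $x$ passes guard $j$. It depends only on $D_1,\dots,D_j$.

A job that waits longer than $t$ at guard $j$ finds $Y_j>t$ and has $D_j(S)>t$.
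Since its size is independent of the past,
\begin{equation}\label{split}
 \Wb(t)\le\sum_{j=1}^g b_j(t)\,\Pb(D_j(S)>t)+\Wb_0(t),
\end{equation}
where $\Wb_0$ is defined like $\Wb$ but counts only jobs sent to the pool.

\section{Pathwise estimates}\label{sec:path}

We first prove inequalities that hold for all policies. We then bound the two
kinds of terms in \eqref{split}.

Let $N_t(u)$ be the number of jobs in service at time $u$ whose residual service
time exceeds $t$, and let
\[
 p_j(t)=\liminf_{U\to\infty}\frac1U\,\E\int_0^U1_{\{N_t(u)\ge j\}}\,du .
\]
Write $m=k-s$, so that $m<\rho\le m+1$.

\begin{lemma}\label{lower}
There are $c,\delta,t_*>0$ such that the following hold for every policy.
\begin{enumerate}
\item[(i)] If $\Wb(\infty-)=0$, then $p_1(t)\ge\lambda t\Fb(2t)/k$ for all $t>0$.
\item[(ii)] For $j\ge1$ and $0<x\le y$,
\[
 \Fb(2x)\,p_j(3y)\le\Wb(y)+\frac{k}{\lambda x}\,p_{j+1}(x).
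\]
\item[(iii)] For $t\ge t_*$, $\Wb(\delta t)\ge c\,p_s(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $d>0$. Consider a job larger than $2t$ that arrives by time $U-d-t$ and
waits at most $d$. Its first $t$ units of service form a subinterval of $[0,U]$
on which $N_t\ge1$. No time belongs to more than $k$ such intervals. Hence
$p_1(t)\ge(\lambda t/k)(\Fb(2t)-\Wb(d))$. Let $d\to\infty$.

(ii) Consider the jobs larger than $2x$ that arrive at times $u\le U$ with
$N_{3y}(u-)\ge j$. By the compensation formula, their expected number is
\[
 \lambda\Fb(2x)\,\E\int_0^U1_{\{N_{3y}(u)\ge j\}}\,du .
\]
Suppose that such a job waits at most $y$. During its first $x$ units of service,
its own residual time exceeds $x$. Those of the $j$ older jobs exceed
$3y-y-x\ge x$. So $N_x\ge j+1$ on this interval, and again at most $k$ intervals
overlap. The number of jobs under consideration is therefore at most
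\[
 \#\{i:a_i\le U,\ w_i>y\}+\frac kx\int_0^{U+2y}1_{\{N_x(u)\ge j+1\}}\,du .
\]
Take expectations and divide by $\lambda U$. Then let $U\to\infty$ along a
sequence that realizes $p_{j+1}(x)$.

(iii) Choose $x_1>0$ and $\delta\in(0,1)$ with
$(1-\delta)\lambda\E[S;S\le x_1]>m+2\delta$. Let $E_u$ be the event that the jobs
of size at most $x_1$ arriving in $(u,u+(1-\delta)t)$ have total size at least
$(m+2\delta)t$. It is independent of the history up to time $u$. By the law of
large numbers, $\Pb(E_u)\ge1/2$ for large $t$.

If $N_t(u)\ge s$, these jobs can use at most $m$ servers during $(u,u+t)$. Those
that start before $u+t$ then have total size at most $mt+mx_1$, which is at most
$(m+\delta)t$ for large $t$. So on $E_u\cap\{N_t(u)\ge s\}$, at least
$\delta t/x_1$ jobs arriving in $(u,u+t)$ wait longer than $\delta t$.
Integrating over $u$ gives
\[
 t\,\#\{i:a_i\le U+t,\ w_i>\delta t\}
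 \ge\frac{\delta t}{x_1}\int_0^U1_{E_u}1_{\{N_t(u)\ge s\}}\,du .
\]
It follows that $\Wb(\delta t)\ge\delta p_s(t)/(2\lambda x_1)$.
\end{proof}

The next lemma supports the comparison made in the introduction.

\begin{lemma}\label{nonidling}
If $\rho$ is not an integer, every non-idling policy has $\Wb(t)\ge cH(t)^s$ for
large $t$.
\end{lemma}

\begin{proof}
The expected time in $[0,U]$ during which all servers are busy is at most
$\rho U/k$. The expected time during which $N_K\ge1$ is at most
$\lambda U\E(S-K)^+$. At all other times the queue is empty and the workload is
at most $kK$. Fix $K$ large. Then the workload is at most $kK$ for an expected
time of at least $cU$.

Choose $\rho'\in(\rho,m+1)$ and $\epsilon>0$ with $(m+1)(1/2-\epsilon)>\rho'/2$.
Call a job long if it is larger than $2t$. Let $E'_u$ be the event that exactly
$s$ long jobs arrive in $(u,u+t/2]$, all before $u+\epsilon t$, and that the
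other jobs arriving in this interval have total size at most $\rho't/2-kK$. This
event is independent of the history up to $u$. Long jobs and other jobs form
independent Poisson processes, and $H(t)\to0$. So $\Pb(E'_u)\ge cH(t)^s$ for
large $t$.

Suppose that the workload at $u$ is at most $kK$ and that $E'_u$ occurs. Then all
$s$ long jobs start by $u+t/2$. Otherwise at least $m+1$ servers would work on
other jobs throughout $(u+\epsilon t,u+t/2)$, and those jobs contain at most
$\rho't/2$ units of work. Hence $N_t\ge s$ on $(u+t/2,u+t)$. Integrating over $u$
gives $p_s(t)\ge cH(t)^s$. Now apply Lemma \ref{lower}(iii) and \eqref{rv}.
\end{proof}

We turn to guarded SJF. For notational convenience, extend the arrival process to
negative times; the extra jobs never enter the system. We use the maximal form of
Bennett's inequality \cite{Ben}.

\begin{lemma}\label{bennett}
Fix a time $u$ and a Borel set of sizes contained in $(0,z]$. Let $X(r)$ be the
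total size of the jobs with sizes in this set that arrive in $[u-r,u]$, minus its
mean. Then for $a,\ell>0$,
\[
 \Pb\Big(\sup_{r\le\ell}X(r)\ge a\Big)
 \le\Big(1+\frac{az}{\ell\kappa(z)}\Big)^{-a/(2z)} .
\]
\end{lemma}

\begin{proof}
We may assume $\kappa(z)>0$. The process $X$ is a martingale, and
$\log\E e^{\theta X(\ell)}\le\ell\kappa(z)(e^{\theta z}-1-\theta z)/z^2$ for
$\theta>0$. Put $\xi=az/(\ell\kappa(z))$ and apply Doob's inequality with
$\theta z=\log(1+\xi)$. The resulting bound is
$\exp\{-\frac{a}{z\xi}((1+\xi)\log(1+\xi)-\xi)\}$. Finally,
$(1+\xi)\log(1+\xi)-\xi\ge\frac\xi2\log(1+\xi)$.
\end{proof}

\begin{lemma}\label{guard}
For each $p>0$ there are $c\in(0,1)$ and $C$ such that, for $t\ge1$,
\[
 b_j(t)\le C\big(H(t)\,q_{j-1}(ct)+t^{-p}\big).
\]
The constants depend on the tolerances only through $D_j(x_0)$.
\end{lemma}

\begin{proof}
Put $y_0=D_j(x_0)$. By enlarging $C$, we may assume $t\ge4(x_0+y_0)$. Suppose
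that $Y_j(u)\ge t$, and let $\tau$ be the last time $v\le u$ at which
$Y_j(v-)\le y_0$. During $(\tau,u]$ the guard is busy and admits only jobs larger
than $x_0$. Let $V$ be the total size of the jobs larger than $x_0$ that it
admits in $[\tau,u]$. Then
\[
 t\le Y_j(u)\le y_0+x_0+V-(u-\tau).
\]
Let $\ell$ be the least of $t,2t,4t,\dots$ with $\ell\ge u-\tau$. The last
display gives
\[
 V\ge u-\tau+3t/4\ge(u-\tau)/2+\ell/4 .
\]

Fix $\eta\in(0,1)$ with $(\alpha'-1)/(8\eta)\ge p$. By the choice of $x_0$, one
of two events must occur for this $\ell$.

The first is that a job larger than $\eta\ell$ joins guard $j$ during
$[u-\ell,u]$. For each fixed $\ell$, this has probability at most
$\lambda\ell\Fb(\eta\ell)q_{j-1}(\eta t)$.

The second is that $\sup_{r\le\ell}X(r)\ge\ell/4$, where $X$ is formed from the
sizes in $(x_0,\eta\ell]$. By Lemma \ref{bennett} and \eqref{kappa}, this has
probability at most $(c\ell^{\alpha'-1})^{-1/(8\eta)}\le C\ell^{-p}$.

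Sum over $\ell=2^it$, $i\ge0$, and use \eqref{rv}.
\end{proof}

The second part of the next lemma allows the pool to have no spare capacity at
all. This is where the SJF order matters most, since each job sees only the load
of the jobs no larger than itself.

\begin{lemma}\label{pool}
(i) If $n>\rho$, then for each $p>0$ there are $c\in(0,1)$ and $C$ such that, for
$t\ge1$,
\[
 \Wb_0(t)\le C\big(H(t)\,q_g(ct)+t^{-p}\big).
\]
(ii) Suppose that $n=\rho$, that $\alpha<2$, and that
$H(t)q_g(t)\le t^{-\gamma+o(1)}$ for some $\gamma>0$. Then
\[
 \Wb_0(t)\le t^{-\left(\gamma\wedge\frac{\gamma+1}{\alpha}\right)+o(1)} .
\]
\end{lemma}

\begin{proof}
Let $Q(x,t,u)$ be the probability that an extra job of size $x$, inserted at time
$u$, joins the pool and waits longer than $t$. By the Mecke formula for Poisson
processes,
\[
 \Wb_0(t)=\limsup_{U\to\infty}\frac1U\int_0^U\E\,Q(S,t,u)\,du .
\]
Let $x\le z$, let $0<\delta\le n-\lambda\E[S;S\le z]$, and suppose that
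$\delta t\ge4n$. We claim that for every $U$,
\begin{equation}\label{key}
 \frac1U\int_0^UQ(x,t,u)\,du
 \le\sum_{i\ge0}\Big(1+\frac{\delta z}{4\kappa(z)}\Big)^{-2^i\delta t/(4z)}
 +\frac C\delta\,H(\delta t)\,q_g\Big(\frac{\delta t}{4n}\Big).
\end{equation}

Suppose that the inserted job waits in the pool throughout $[u,u+t]$. Let
$\tau\le u$ be the earliest time such that, at every moment of $[\tau,u+t]$, some
job of size at most $z$ waits in the pool. During this interval all $n$ servers
are busy and no job larger than $z$ starts. The servers therefore work only on
jobs that were in service just before $\tau$, and on non-inserted jobs of size at
most $z$ that arrive in $[\tau,u+t]$.

Let $R$ be the total size of the former jobs, of which there are at most $n$. Let
$X$ be the process of Lemma \ref{bennett} for the sizes in $(0,z]$, run backward
from $u+t$. With $\ell=u+t-\tau$, we obtain
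\[
 n\ell\le R+(n-\delta)\ell+X(\ell).
\]
Choose $i\ge0$ with $2^it\le\ell<2^{i+1}t$, and put $r_i=2^i\delta t/(4n)$. Since
$R+X(\ell)\ge2^i\delta t$, one of the following holds:
\begin{enumerate}
\item[(a)] $\sup_{r\le2^{i+1}t}X(r)\ge2^{i-1}\delta t$;
\item[(b)] a pool job larger than $r_i$, started before $u$, is in service at
some time in $[u-2^{i+1}t,u]$.
\end{enumerate}
Neither event is affected by the insertion. By Lemma \ref{bennett}, the
probability of (a) is at most the $i$th term of the series in \eqref{key}.

A pool job of size $x'>r_i$ causes (b) for a set of times $u$ of length at most
$x'+2^{i+1}t\le9nx'/\delta$. The pool jobs larger than $r_i$ that arrive by time
$U$ have expected total size at most $\lambda Uq_g(r_0)\E[S;S>r_i]$. So the
probability of (b), averaged over $u\in[0,U]$, is at most
$C\delta^{-1}q_g(r_0)H(r_i)$. Summing over $i$ with \eqref{rv} proves
\eqref{key}.

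(i) It suffices to consider large $t$. Take $\delta=n-\rho$ and $z=\eta t$, where
$\eta\in(0,1)$ satisfies $(\alpha'-1)\delta/(4\eta)\ge p$. By \eqref{kappa}, the
series in \eqref{key} is at most $Ct^{-p}$. Jobs larger than $z$ contribute at
most $\Fb(\eta t)q_g(\eta t)\le CH(t)q_g(\eta t)$ to $\Wb_0(t)$. This proves (i).

(ii) Fix a small $\epsilon>0$ and put $x_t=t^{(1-\epsilon)/\alpha}$. Jobs larger
than $x_t$ contribute at most
\begin{equation}\label{bigjobs}
 \Fb(x_t)q_g(x_t)\le t^{-(1-\epsilon)(\gamma+1)/\alpha+o(1)} .
\end{equation}
For $x\le x_t$, take $z=x\vee1$ and $\delta=\lambda\E[S;S>z]\asymp H(z)$. Then
$\delta z/\kappa(z)\ge c$ by \eqref{kappa}. Also
\[
 \delta t\ge\delta t/z\ge ct\Fb(x_t)=t^{\epsilon+o(1)} .
\]
So \eqref{key} applies for large $t$, and its series decays faster than any power
of $t$, uniformly in $x\le x_t$. Its last term is at most
\[
 C\delta^{-1}(\delta t)^{-\gamma+\epsilon}
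 \le Ct^{-\gamma+\epsilon}H(z)^{-\gamma-1}.
\]
We have $\Fb(z)H(z)^{-\gamma-1}=z^{\gamma(\alpha-1)-1+o(1)}$. Summing over dyadic
ranges of sizes therefore gives
\[
 \E\big[H(S\vee1)^{-\gamma-1};S\le x_t\big]
 \le t^{(\gamma(\alpha-1)-1)^+/\alpha+o(1)} .
\]
Finally,
$\gamma-(\gamma(\alpha-1)-1)^+/\alpha=\gamma\wedge\frac{\gamma+1}\alpha$. Combine
this with \eqref{bigjobs} and let $\epsilon\downarrow0$.
\end{proof}

The guarded policies used below all have a steady state. Each has either
$n>\rho$, or $n=\rho$ and $D_1>0$. In the latter case guard $1$ admits every job
that finds it idle. If $I$ is its expected idle time in $[0,U]$, it receives
expected work at least $\rho I\vee(U-I)\ge U/2$. So in both cases the pool
receives expected work at most $(n-c)U$.

The first paragraph of the proof of Lemma \ref{nonidling} now applies to the
pool, and Lemma \ref{guard} bounds the guards. Hence the total workload lies
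below some constant for an expected time at least $cU$. A sufficiently long gap
in the arrivals then empties the system, so it is empty for a positive fraction
of time. The system thus regenerates in cycles of finite mean length. By the
renewal reward theorem, $\Wb$ and $\Tb$ are its steady-state tails.

\section{Attainable tails}\label{sec:tails}

We first prove Theorem \ref{region}. Its necessity part supplies the lower bound
in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{region}]
\emph{Necessity.} Here $\rho$ may be an integer. Suppose that a policy has
$\Tb=O(G)$, so that $\Wb\le CG$ on $[1,\infty)$. Take $\delta$ and $t_*$ from
Lemma \ref{lower}, and put $L=1\vee t_*\vee\delta^{-1}$. Let
$t_1\ge\dots\ge t_s\ge1$, and suppose that all $s$ ratios in \eqref{chain} are at
most $\epsilon$. Put
\[
 y_j=3^{s-j}Lt_j,\qquad P_j=H(t_1)\cdots H(t_j).
\]
We show that if $\epsilon$ is small enough, then
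\begin{equation}\label{occupancy}
 p_j(3y_j)\ge c_jP_j,\qquad j=1,\dots,s.
\end{equation}
Neither the constants $c_j$ nor the required bound on $\epsilon$ will depend on
$t_1,\dots,t_s$.

For $j=1$, use Lemma \ref{lower}(i) and \eqref{rv}. Assume \eqref{occupancy} for
some $j<s$. We have $3y_{j+1}\le y_j$ and
$\Wb(y_j)\le CG(t_j)\le C\epsilon P_j\Fb(t_{j+1})$. So Lemma \ref{lower}(ii)
gives
\[
 p_{j+1}(3y_{j+1})\ge\frac{3\lambda y_{j+1}}k\,P_j
 \big(c_j\Fb(6y_{j+1})-C\epsilon\Fb(t_{j+1})\big).
\]
By \eqref{rv}, the right side is at least $c_{j+1}P_{j+1}$ for small $\epsilon$.
This proves \eqref{occupancy}. Lemma \ref{lower}(iii) now yields
\[
 cP_s\le\Wb(3\delta y_s)\le CG(t_s)\le C\epsilon P_s ,
\]
which is impossible for small $\epsilon$. Thus \eqref{chain} holds.

\emph{Sufficiency.} We use $g=s-1$ guards, so that $n=\lceil\rho\rceil>\rho$.
Define functions on $[1,\infty)$ by $B_s=G$ and
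\begin{equation}\label{budget}
 B_j(y)=\inf_{1\le x\le y}
 \Big(\frac{G(y)}{\Fb(x)}\vee\frac{B_{j+1}(x)}{H(x)}\Big),
 \qquad j=s-1,\dots,1 .
\end{equation}
Unfolding the recursion shows that \eqref{chain} is equivalent to $B_1\ge cH$.

Each $B_j$ is nonincreasing and has $B_j(1)>0$. Moreover,
\begin{equation}\label{doubling}
 B_j(2y)\ge cB_j(y).
\end{equation}
This follows by downward induction on $j$. Given $x\in[1,2y]$, put
$x'=1\vee(x/2)\in[1,y]$. Then $\Fb(x)\le\Fb(x')$, $H(x)\le2H(x')$ and
$B_{j+1}(x)\ge cB_{j+1}(x')$. So the expression in \eqref{budget} at $(2y,x)$ is
at least a constant times its value at $(y,x')$. By \eqref{doubling}, we may fix
$p$ such that $B_j(t)\ge ct^{-p}$ for all $j$.

We choose the tolerances one at a time so that
\begin{equation}\label{induct}
 H(t)\,q_{j-1}(t)\le CB_j(t),\qquad t\ge1,\quad j=1,\dots,s.
\end{equation}
For $j=1$, this is \eqref{chain}. Suppose that it holds for some $j<s$. Set
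$D_j(x)=0$ for $x\le x_0$. By Lemma \ref{guard}, \eqref{rv} and \eqref{doubling},
there is a constant $C_1$ such that
\[
 b_j(t)\le\phi(t):=1\wedge C_1B_j(t),\qquad t\ge1,
\]
however $D_j$ is extended to larger sizes. Choose $K\ge C_1$ with $\Fb\le KG$ on
$[1,\infty)$. For $x>x_0$ define
\[
 D_j(x)=\inf\{y\ge1:\ \phi(y)\Fb(x)>KG(y)\},
\]
with $\inf\varnothing=\infty$. This function is nondecreasing.

If $D_j(x)>t\ge1$, then $x>x_0$ and $\Fb(x)\le KG(t)/\phi(t)$. Since
$\Pb(S\ge x)\le C\Fb(x)$ for $x\ge1$ and $\Fb$ is right-continuous, such sizes
have total probability at most $CKG(t)/\phi(t)$. Hence
\begin{equation}\label{guardcost}
 b_j(t)\,\Pb(D_j(S)>t)\le CG(t).
\end{equation}

We now verify \eqref{induct} for $j+1$, at a point $x$. It is trivial on
$[1,x_0]$, and $q_j(x)=0$ if $D_j(x)=\infty$. Otherwise there is
$y\in[D_j(x),2D_j(x)]$ with $\phi(y)\Fb(x)>KG(y)$. Since $\phi\le1$ and
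$\Fb\le KG$, this forces $x\le y$. Since $K\ge C_1$, it also gives
$B_j(y)>G(y)/\Fb(x)$. By \eqref{budget}, we must then have
$B_j(y)\le B_{j+1}(x)/H(x)$. Using \eqref{doubling}, we conclude that
\[
 q_j(x)\le C_1B_j(D_j(x))\le CB_j(y)\le CB_{j+1}(x)/H(x).
\]
This completes the induction.

Lemma \ref{pool}(i) and \eqref{induct} with $j=s$ give $\Wb_0=O(G)$. By
\eqref{split} and \eqref{guardcost}, $\Wb=O(G)$. Then $\Tb=O(G)$ by \eqref{TW}.
\end{proof}

For Theorem \ref{main} we use tolerances that are powers of the job size.

\begin{lemma}\label{power}
Let $\omega\in(0,\infty)^{g+1}$ and $\gamma>0$ satisfy
$A_{g+1}\omega\ge\gamma\omega$. Consider guarded SJF with $g$ guards and
\[
 D_j(x)=x^{\omega_j/\omega_{j+1}},\qquad j=1,\dots,g.
\]
If $n>\rho$, then $\Wb(t)\le t^{-\gamma+o(1)}$. If $n=\rho$ and $\alpha<2$, the
same holds with $\gamma\wedge\frac{\gamma+1}\alpha$ in place of $\gamma$.
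\end{lemma}

\begin{proof}
Put $\sigma_j=\omega_1+\dots+\omega_j$. We claim that
\begin{equation}\label{exponents}
 H(t)\,q_{j-1}(t)\le t^{-(\alpha-1)\sigma_j/\omega_j+o(1)},
 \qquad j=1,\dots,g+1 .
\end{equation}
This is clear for $j=1$. If it holds for some $j\le g$, then Lemma \ref{guard}
with large $p$ gives the same bound for $b_j(t)$. Therefore
\[
 q_j(t)=b_j\big(t^{\omega_j/\omega_{j+1}}\big)
 \le t^{-(\alpha-1)\sigma_j/\omega_{j+1}+o(1)} .
\]
Multiplying by $H(t)$ gives \eqref{exponents} for $j+1$.

The $j$th term of the sum in \eqref{split} is now
\[
 b_j(t)\,\Fb\big(t^{\omega_{j+1}/\omega_j}\big)
 \le t^{-(A_{g+1}\omega)_j/\omega_j+o(1)}\le t^{-\gamma+o(1)} .
\]
For $j=g+1$, the right side of \eqref{exponents} is also at most
$t^{-\gamma+o(1)}$. Lemma \ref{pool} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta=\pi/(2s+1)$ and $\omega_j=\cos((j-\frac12)\theta)$. Then
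$\omega_1,\dots,\omega_s$ are positive and $\omega_{s+1}=0$. The partial sums are
$\sigma_j=\sin(j\theta)/(2\sin(\theta/2))$, and
\[
 \omega_j-\omega_{j+1}=(2-2\cos\theta)\,\sigma_j=(1-1/\alpha_s)\,\sigma_j .
\]
Consequently,
\begin{equation}\label{cosine}
 (A_s\omega)_j=\alpha\,\omega_j+\Big(\frac\alpha{\alpha_s}-1\Big)\sigma_j,
 \qquad j=1,\dots,s.
\end{equation}
Note that $\alpha_s\le\alpha_2<2$, and that $\alpha(\alpha-1)\le1$ for
$\alpha\le\alpha_2$.

(i) Let $\alpha>\alpha_s$. By \eqref{cosine}, $A_s\omega\ge\gamma\omega$ for some
$\gamma>\alpha$. Use the policy of Lemma \ref{power} with $s-1$ guards, so that
$n=\lceil\rho\rceil$. This policy depends only on $k$ and $\lceil\rho\rceil$.

If $\rho$ is not an integer, the lemma gives $\Wb=o(\Fb)$. The same is true if
$\rho$ is an integer and $\alpha\le\alpha_2$, because then
$(\gamma+1)/\alpha>(\alpha+1)/\alpha\ge\alpha$. If $\rho$ is an integer and
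$\alpha>\alpha_2$, use instead one guard and the vector $\omega$ belonging to
$s=2$. Then $n=k-1>\rho$, and again $\Wb=o(\Fb)$.

In every case, \eqref{TW} shows that
$\limsup_{t\to\infty}\Tb(t)/\Fb(t)\le(1-\epsilon)^{-\alpha}$ for each
$\epsilon\in(0,1)$. Hence $\Tb\sim\Fb$.

(ii) Let $\alpha<\alpha_s$. The matrix $A_s$ is nonnegative and irreducible. By
\eqref{cosine}, $A_s\omega<\alpha\omega$, and so $\gamma_s<\alpha$. Let $\zeta$
be a positive vector with $A_s\zeta=\gamma_s\zeta$. For $j<s$, the $j$th equation
gives $\alpha\zeta_{j+1}<\gamma_s\zeta_j$. Thus $\zeta_1>\dots>\zeta_s$. The last
equation then gives
\[
 \gamma_s=(\alpha-1)(\zeta_1+\dots+\zeta_s)/\zeta_s>s(\alpha-1).
\]

Apply Lemma \ref{power} with $s-1$ guards and the vector $\zeta$. Since
$\gamma_s(\alpha-1)<1$, we have $(\gamma_s+1)/\alpha>\gamma_s$. So
$\Wb(t)\le t^{-\gamma_s+o(1)}$, whether or not $\rho$ is an integer. The same
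bound holds for $\Tb$ by \eqref{TW}.

For the converse, it suffices to consider $\gamma\in(\gamma_s,\alpha)$. Then
$G(t)=t^{-\gamma}$ is a target. For $t_j=t^{\zeta_j}$, the $j$th ratio in
\eqref{chain} is
\[
 t^{(A_s\zeta)_j-\gamma\zeta_j+o(1)}=t^{(\gamma_s-\gamma)\zeta_j+o(1)} .
\]
All $s$ ratios tend to zero as $t\to\infty$. By the necessity part of Theorem
\ref{region}, no policy has $\Tb=O(G)$.

(iii) Fix a policy. By (ii), there are $r_i\uparrow\infty$ with
$\Tb(r_i)/\Fb(r_i)\to\infty$. Passing to a subsequence, we may assume that
$H(r_{i+1})\le r_i^{-2\alpha}$. Fix $\beta\in(1/\alpha,1)$ and put $r_0=0$.
Consider guarded SJF with one guard, so that $n=k-1>\rho$, and with
\[
 D_1(x)=r_i/2\qquad\text{for } r_{i-1}^\beta<x\le r_i^\beta .
\]
Denote its tails by $\Wb'$ and $\Tb'$, and take $p=2\alpha$ in Lemmas
\ref{guard} and \ref{pool}. Then $b_1\le CH$ on $[1,\infty)$.

At $t=r_i/2$, the guard term in \eqref{split} is at most
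$CH(r_i)\Fb(r_i^\beta)$. This is $o(\Fb(r_i))$, because $\alpha\beta>1$. For any
fixed $c>0$ and large $i$, we have $cr_i>r_i^\beta$, and so
\[
 q_1(cr_i)\le b_1(r_{i+1}/2)\le Cr_i^{-2\alpha}.
\]
By Lemma \ref{pool}(i), the pool term is $o(\Fb(r_i))$ as well. Therefore
\[
 \Tb'(r_i)\le\Fb(r_i/2)+\Wb'(r_i/2)=O(\Fb(r_i)),
\]
and $\Tb(r_i)/\Tb'(r_i)\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ana} V.\ Anantharam. Scheduling strategies and long-range dependence.
\emph{Queueing Systems} 33 (1999), 73--89.

\bibitem{Ben} G.\ Bennett. Probability inequalities for the sum of independent
random variables. \emph{J.\ Amer.\ Statist.\ Assoc.} 57 (1962), 33--45.

\bibitem{BGT} N.\ H.\ Bingham, C.\ M.\ Goldie, and J.\ L.\ Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BM} J.\ Blanchet and K.\ Murthy. Tail asymptotics for delay in a
half-loaded GI/GI/2 queue with heavy-tailed job sizes. \emph{Queueing Systems} 81
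(2015), 301--340.

\bibitem{BZ} O.\ Boxma and B.\ Zwart. Tails in scheduling. \emph{ACM SIGMETRICS
Perform.\ Eval.\ Rev.} 34(4) (2007), 13--20.

\bibitem{EvS} L.\ Epstein and R.\ van Stee. Optimal on-line flow time with
resource augmentation. \emph{Discrete Appl.\ Math.} 154 (2006), 611--621.

\bibitem{FK} S.\ Foss and D.\ Korshunov. On large delays in multi-server queues
with heavy tails. \emph{Math.\ Oper.\ Res.} 37 (2012), 201--218.

\bibitem{GK} H.\ C.\ Gromoll and M.\ Keutel. Invariance of fluid limits for the
shortest remaining processing time and shortest job first policies.
\emph{Queueing Systems} 70 (2012), 145--164.

\bibitem{GSH} I.\ Grosof, Z.\ Scully, and M.\ Harchol-Balter. SRPT for
multiserver systems. \emph{Performance Evaluation} 127--128 (2018), 154--175.

\bibitem{HCM} M.\ Harchol-Balter, M.\ Crovella, and C.\ Murta. On choosing a task
assignment policy for a distributed server system. \emph{J.\ Parallel Distrib.\
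Comput.} 59 (1999), 204--228.

\bibitem{HR} E.\ Hyyti\"a and R.\ Righter. On sequential dispatching policies.
In \emph{Proc.\ ITNAC}, 2022.

\bibitem{SPLIT} Z.\ Li, M.\ Harchol-Balter, and A.\ Scheller-Wolf. SPLIT:
SymPathy for Large jobs Improves Tail latency. arXiv:2605.13749, 2026.

\bibitem{Dyna} Z.\ Li, M.\ Harchol-Balter, and A.\ Scheller-Wolf. DynaSPLIT:
Strong tail-optimal scheduling for the M/G/$n$ with heavy-tailed job sizes.
arXiv:2610.17329, 2026.

\bibitem{NWZ} M.\ Nuyens, A.\ Wierman, and B.\ Zwart. Preventing large sojourn
times using SMART scheduling. \emph{Oper.\ Res.} 56 (2008), 88--101.

\bibitem{SV} A.\ Scheller-Wolf and R.\ Vesilo. Structural interpretation and
derivation of necessary and sufficient conditions for delay moments in FIFO
multiserver queues. \emph{Queueing Systems} 54 (2006), 221--232.

\bibitem{Schrage} L.\ Schrage. A proof of the optimality of the shortest
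remaining processing time discipline. \emph{Oper.\ Res.} 16 (1968), 687--690.

\bibitem{Whitt} W.\ Whitt. The impact of a heavy-tailed service-time distribution
upon the M/GI/$s$ waiting-time distribution. \emph{Queueing Systems} 36 (2000),
71--87.

\bibitem{WZ} A.\ Wierman and B.\ Zwart. Is tail-optimal scheduling possible?
\emph{Oper.\ Res.} 60 (2012), 1249--1257.

\bibitem{XGS} R.\ Xie, I.\ Grosof, and Z.\ Scully. Heavy-traffic optimal size-
and state-aware dispatching. arXiv:2312.16377.

\end{thebibliography}

\end{document}
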